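# Extreme, order and sum statistics beyond conditional independence: the batch resetting gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** Extreme, order and sum statistics are known for strongly correlated variables that are conditionally independent and identically distributed (c.i.i.d.), such as the positions of $N$ simultaneously resetting particles. We extend these results to batch resetting, where each event resets only $m$ randomly chosen particles. We prove that for $3\le m\le N-2$ the stationary state has no c.i.i.d. representation. We then derive its large $N$ limit laws over the whole range $1\le m\le N$, for Brownian motions, ballistic motions and Lévy flights. The rightmost Brownian particle has Gumbel fluctuations for $m\ll N/\ln N$ and Gaussian fluctuations above this threshold. When $N-m\approx N^{1-\theta}$ it follows a new explicit family of laws, and the law of simultaneous resetting holds if and only if $N-m\le N^{o(1)}$. We also obtain the gap and full counting statistics of the Brownian gas. At large $N$, this solves an open problem posed by Majumdar and Schehr.

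## I. Introduction

For independent random variables, the large $N$ behavior of the sum and of the maximum is classical. With strong correlations, few cases can be solved. Biroli, Larralde, Majumdar and Schehr [1] treated a large class of them, namely variables that become i.i.d. once a common random parameter is fixed. Building on Ref. [2], they applied their results to Brownian, ballistic and Lévy particles that are all reset to the origin together. The same c.i.i.d. structure has since been exploited for switching and driven traps [3,4], non-Poissonian and first-passage resetting [5,6], and confined gases [7].

These solutions require every particle to be affected by every event. De Mauro, Majumdar and Schehr [8] removed this requirement by introducing *batch resetting*: at rate $r$, a uniformly chosen set of $m$ particles is reset. For Brownian particles they found a closed hierarchy for the marginals and computed the two-point correlations. The case $m=N$ is that of Refs. [1,2], and $m=1$ gives independent particles [9]. In their review [10], Majumdar and Schehr note that no c.i.i.d. structure is apparent for $1<m<N$. They list the extreme value statistics (EVS), the spacings and the full counting statistics in this range as an open problem.

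Here we solve this problem at large $N$. Given the whole sequence of resetting times, the particles are still dependent, but we bound their dependence uniformly in that sequence. The extremes are then governed by a single functional of a Poisson process, which we analyse in every regime. With $c=\ln[N/(N-m)]$ and lengths in units of $\sqrt{D/r}$, the outcome for the rightmost Brownian particle is as follows.

| Batch size | Position | Fluctuations |
|---|---|---|
| $m\ll N/\ln N$ | $\ln N/\sqrt c$ | Gumbel |
| $m\approx\kappa N/\ln N$ | $\ln N/\sqrt c$ | Gumbel plus Gaussian, Eq. (21) |
| $m\gg N/\ln N$ and $N-m=N^{1-o(1)}$ | $\ln N/\sqrt c$ | Gaussian, Eq. (22) |
| $N-m=N^{1-\theta+o(1)}$, $0<\theta<1$ | order $\sqrt{\ln N}$ | new family, Eq. (24) |
| $N-m\le N^{o(1)}$ | order $\sqrt{\ln N}$ | law of Refs. [1,2] |

Several ingredients have precedents. The times since the particles were last reset form a Marshall–Olkin vector [11]. For the c.i.i.d. subfamily of such vectors, Barrera and Lagos [12] found Gaussian and stable limits for the largest components, and our ballistic result at fixed $m/N$ is a close relative. Poisson approximation for negatively dependent counts is a standard idea [13]. The splitting of an extreme into an environmental part and a sampling part appears for diffusion in random media [14].

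Section II recalls the c.i.i.d. results. Section III develops the general theory of batch resetting, and Section IV applies it to the three motions. We conclude in Section V. Two longer derivations are in the Appendix.

## II. Known results for conditionally independent variables

Variables are c.i.i.d. if, for some random parameter $Y$,

$$\mathrm{Prob}[X_1,\dots,X_N]=\int \prod_{i=1}^N \mathrm{Prob}[X_i|Y]\;\mathrm{Prob}[\mathrm dY].\tag{1}$$

We write $M_1\ge\dots\ge M_N$ for the ordered values, $d_k=M_k-M_{k+1}$ for the gaps, and $C=N^{-1}\sum_iX_i$ for the center of mass. We set $r=D=1$.

In the three examples of Ref. [1], a free particle at time $t$ is distributed as $t^HZ$, where $Z$ is symmetric with tail $Q(z)=\mathrm{Prob}[Z>z]$:

- **Brownian motion:** $H=1/2$ and $Q(z)=\frac12\mathrm{erfc}(z/2)$. We assign it the index $\mu=2$.
- **Ballistic motion:** $H=1$ and $Z$ is uniform on $[-1,1]$. The velocity is redrawn at each reset.
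- **Lévy flights:** $H=1/\mu$ and $\langle e^{iuZ}\rangle=e^{-|u|^\mu}$ with $0<\mu<2$. At large $z$, $Q(z)\sim(G/\mu)z^{-\mu}$ with $G=\sin(\pi\mu/2)\Gamma(1+\mu)/\pi$.

For simultaneous resetting, $Y$ is the time $\tau$ since the last reset, a unit exponential variable. Denoting convergence in law by $\Rightarrow$, Ref. [1] finds for fixed $k$, in the three cases respectively,

$$\frac{M_k}{\sqrt{4\ln N}}\Rightarrow\sqrt\tau,\qquad M_k\Rightarrow\tau,\qquad \mathrm{Prob}\Big[\frac{\mu M_k^\mu}{GN}\le z\Big]\to S_k(z)=1-\frac1{(1+z)^k}.\tag{2}$$

In the bulk, $M_k$ tends to a quantile of the conditional distribution. For Brownian and Lévy particles, $N^{1-1/\mu}C$ has the density $\rho_\mu$ of $\tau^{1/\mu}Z$, with $\rho_2(z)=e^{-|z|}/2$.

## III. Batch resetting

Throughout the paper,

$$f=\frac mN,\qquad q=1-f,\qquad c=-\ln q,\qquad L=\ln N.\tag{3}$$

Looking backwards from the observation time, resets occur at the points $T_1<T_2<\cdots$ of a unit Poisson process. We call $T=(T_j)$ the *clock*, set $T_0=0$, and let $n(t)$ be the number of clock points in $(0,t]$. The batches are independent uniform $m$-subsets. The *age* $A_i$ of particle $i$ is the first $T_j$ whose batch contains $i$. In a system started a time $t$ ago, the ages are $\min(A_i,t)$. The non-equilibrium stationary state (NESS) is therefore

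$$X_i=A_i^HZ_i,\tag{4}$$

with i.i.d. $Z_i$ that are independent of the clock and the batches.

Since $\mathrm{Prob}[A_i>t|T]=q^{n(t)}$ and $\langle q^{n(t)}\rangle=e^{-ft}$, each $fA_i$ is a unit exponential. Define $p(x)=\mathrm{Prob}[X_1>x|T]$ and $\lambda(x)=Np(x)$. For $x>0$,

$$p(x)=\sum_{j\ge1}fq^{j-1}Q(x/T_j^H)=\int_0^\infty q^{n(t)}\,\partial_tQ(x/t^H)\,\mathrm dt.\tag{5}$$

We take $N\to\infty$ along sequences $m(N)$ for which $f$, $cL$, $c^2L$, $c/L$ and each $Nq^j$ have limits in $[0,\infty]$. Every sequence has such a subsequence. In limiting formulas, $f$ and $q$ stand for their limits. The same clock is used for all $N$, and $\to$ between random variables means convergence in probability. We write $O_P$ and $o_P$ for orders in probability. Finally, $\xi$ is a standard Gaussian variable and $\Gamma_1<\Gamma_2<\cdots$ is a unit Poisson process, both independent of everything else.

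### A. The stationary state is not c.i.i.d.

*For $3\le m\le N-2$, none of the three gases has the form (1), whatever the choice of $Y$.*

Suppose that (1) holds, and choose an even $\nu$ with $m<\nu\le N$. For a bounded function $\psi$, put $g(a)=\langle\psi(a^HZ)\rangle$ and $\bar\psi=\langle\psi(X_1)|Y\rangle$. Computing $\langle\psi(X_1)\cdots\psi(X_l)\rangle$ from (1) and from (4) gives

$$\langle\bar\psi^{\,l}\rangle=\langle g(A_1)\cdots g(A_l)\rangle\equiv g_l .$$

Hölder's inequality then implies

$$|g_3|\le g_2^{\,s}\,g_\nu^{\,1-s},\qquad s=\frac{\nu-3}{\nu-2}\in(0,1).\tag{6}$$

Every polynomial in $e^{-a}$ is an admissible $g$. For Brownian and Lévy particles, $\psi(x)=\cos(j^Hx)$ gives $g(a)=e^{-ja}$. For ballistic particles one takes $\psi(x)=\frac{\mathrm d}{\mathrm dx}[x\,g(|x|)]$. By Weierstrass approximation and bounded convergence, (6) extends to the indicator function $g$ of $[0,\epsilon]$.

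For this indicator, $g_2\le\epsilon$. One event can reset three given particles, so $g_3\ge\text{const}\times\epsilon$. At least two events are needed to reset $\nu$ particles, so $g_\nu\le\epsilon^2$. Then (6) gives $\text{const}\times\epsilon\le\epsilon^{2-s}$, which fails as $\epsilon\to0$.

### B. Approximate factorization at fixed clock

The following bound replaces (1). *For every clock, $m<N$, $l\le N/2$ and $x_1,\dots,x_l>0$,*

$$(1-l^2\delta)\prod_{i=1}^l\big(p(x_i)-N^{-2}\big)_+\le\mathrm{Prob}[X_1>x_1,\dots,X_l>x_l|T]\le\prod_{i=1}^lp(x_i),\tag{7}$$

*where $(u)_+=\max(u,0)$ and*

$$\delta=\frac{2fL}{c(N-m)}\le\max\Big(\frac{2L}{\sqrt N},\frac4{N-m}\Big).\tag{8}$$

To prove it, let $K_i$ be the least $j\ge0$ such that $T_{j+1}^HZ_i>x_i$, with $K_i=\infty$ if there is none. Then $X_i>x_i$ exactly when particle $i$ escapes the $K_i$ most recent batches. Given $T$, the $K_i$ are independent of each other and of the batches, and $p(x_i)=\langle q^{K_i}|T\rangle$.

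One batch misses $n\le l$ given particles with probability

$$\pi_n=\prod_{a=0}^{n-1}\frac{(N-m-a)_+}{N-a}=q^n\prod_{a=0}^{n-1}\Big(1-\frac{am}{(N-m)(N-a)}\Big)_+.\tag{9}$$

Hence $1-l^2f/(N-m)\le\pi_n/q^n\le1$. Given finite values of the $K_i$, the event in (7) has probability $\prod_{j\ge1}\pi_{n_j}$, where $n_j=\#\{i:K_i\ge j\}$. Since $\sum_jn_j=\sum_iK_i$, this is at most $\prod_iq^{K_i}$, which proves the upper bound.

If all $K_i\le2L/c$, at most $2L/c$ of the $n_j$ are nonzero, so the probability is at least $(1-l^2\delta)\prod_iq^{K_i}$. Values $K_i>2L/c$ contribute at most $N^{-2}$ to $p(x_i)$. This proves the lower bound. The inequality in (8) follows from $f\le c$ when $N-m\ge\sqrt N$, and from $c\ge L/2$ otherwise. For $m=N$ the factorization is exact.

Let $\mathcal N(x)$ be the number of particles to the right of $x>0$. The upper bound with $l=2$ shows that the events $X_i>x$ are negatively correlated given $T$. The same argument with $K_i=n(t_i)$ applies to the events $A_i>t_i$, and hence to any monotone function $g$ of the ages. Therefore

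$$\mathrm{Var}[\mathcal N(x)|T]\le\lambda(x),\qquad \mathrm{Var}\Big[\frac1N\sum_ig(A_i)\Big|T\Big]\le\frac{\langle g(A_1)^2|T\rangle}N.\tag{10}$$

For all $m$, the Markov and Chebyshev inequalities now give

$$\mathrm{Prob}[M_k>x|T]\le\frac{\lambda(x)}k,\qquad \mathrm{Prob}[M_k\le x|T]\le\frac{\lambda(x)}{(\lambda(x)-k)^2}\quad\text{if }\lambda(x)>k.\tag{11}$$

### C. The scaled sum

For $\gamma>0$, define

$$I_\gamma=\langle(fA_1)^\gamma|T\rangle=\int_0^\infty\gamma t^{\gamma-1}q^{n(t/f)}\,\mathrm dt,\qquad I\equiv I_1=f\sum_{j\ge0}q^j(T_{j+1}-T_j).\tag{12}$$

By (10), the mean square of $N^{-1}\sum_i(fA_i)^\gamma-I_\gamma$ is at most $\Gamma(1+2\gamma)/N$. The variable $I_\gamma$ is almost surely continuous in $f\in(0,1]$. As $f\to0$, $q^{n(t/f)}$ converges to its mean $e^{-t}$, so Scheffé's lemma gives $I_\gamma\to\Gamma(1+\gamma)$. We take this as the value at $f=0$.

For Brownian and Lévy particles, stability shows that $\sum_iX_i$ is distributed as $(\sum_iA_i)^{1/\mu}Z$. For ballistic particles, Lyapunov's central limit theorem applies at fixed ages, because $\sum_iA_i^4/(\sum_iA_i^2)^2=O_P(1/N)$. Thus, respectively,

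$$f^{1/\mu}N^{1-1/\mu}\,C\Rightarrow I^{1/\mu}Z,\qquad f\sqrt N\,C\Rightarrow\sqrt{I_2/3}\;\xi.\tag{13}$$

The variable $I/f$ is the Poissonian exponential functional, whose law is known [15]. For $f>0$, with $(q;q)_n=\prod_{j=1}^n(1-q^j)$,

$$\langle e^{-sI}\rangle=\prod_{j\ge0}\frac1{1+sfq^j}=\sum_{n\ge0}\frac{a_n}{1+sfq^n},\qquad a_n=\frac{(-1)^nq^{n(n+1)/2}}{(q;q)_n(q;q)_\infty}.\tag{14}$$

The law of $I$ is thus a signed mixture of exponential laws with means $fq^n$. The first limit in (13) consequently has the density

$$\sum_{n\ge0}\frac{a_n}{(fq^n)^{1/\mu}}\,\rho_\mu\Big(\frac z{(fq^n)^{1/\mu}}\Big).\tag{15}$$

At $f=1$ only the term $n=0$ remains, and we recover Ref. [1]. For $\mu=2$, a law of the same form describes a single particle under partial resetting [16]. As a check, $\mathrm{Var}(2I/f)=4/[f(2-f)]$ is the large $N$ limit of the covariance of $X_1^2$ and $X_2^2$ computed in Ref. [8].

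### D. Order statistics

**Bulk and full counting statistics.** By (10), $\mathcal N(x)/N-p(x)$ has mean square at most $1/N$. The function $p$ is continuous, and strictly decreasing on $x>0$ wherever it is positive. Let $N_\ell$ be the number of particles in $[-\ell,\ell]$, and let $k/N\to\alpha\in(0,1/2)$. If $f$ has a positive limit, it follows that

$$\frac{N_\ell}N\to1-2p(\ell),\qquad M_k\to x_\alpha,\quad\text{where }p(x_\alpha)=\alpha.\tag{16}$$

The case $\alpha>1/2$ follows by symmetry. Since $x_\alpha\le x$ exactly when $p(x)\le\alpha$, both limits are fixed by the law of $p(x)$.

This variable is bounded, so its moments determine its law. For $t_1>\dots>t_l>t_{l+1}=0$, independence of the Poisson increments gives $\langle q^{\sum_in(t_i)}\rangle=\exp[-\sum_i(1-q^i)(t_i-t_{i+1})]$. Inserting this in (5) yields

$$\langle p(x)^l\rangle=l!\int_{t_1>\dots>t_l>0}\prod_{i=1}^le^{-fq^{i-1}t_i}\,\partial_{t_i}Q(x/t_i^H)\,\mathrm dt_i.\tag{17}$$

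If $f\to0$, then $p(f^{-H}x)\to\int_0^\infty e^{-t}\partial_tQ(x/t^H)\,\mathrm dt$. In units of $f^{-H}$, Eq. (16) then holds with this deterministic profile.

**Edge.** *If $N-m\to\infty$ or $m=N$, then for fixed $k$, conditionally on the clock and uniformly in it,*

$$\big(\lambda(M_1),\dots,\lambda(M_k)\big)\Rightarrow(\Gamma_1,\dots,\Gamma_k).\tag{18}$$

In particular, the $\Gamma_j$ are asymptotically independent of the clock.

To see this, fix $u_1,\dots,u_l>0$ and choose $x_i>0$ with $\lambda(x_i)=u_i$. Since $\delta\to0$, Eq. (7) gives

$$N(N-1)\cdots(N-l+1)\,\mathrm{Prob}[\lambda(X_1)\le u_1,\dots,\lambda(X_l)\le u_l|T]\to u_1\cdots u_l$$

along any sequence of clocks. All factorial moment measures of the points $\lambda(X_i)$ therefore converge to those of a unit Poisson process. The method of moments gives (18). Section IV B shows that (18) can fail when $N-m\ge1$ stays bounded.

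## IV. Three batch resetting processes

### A. Brownian motion: the Gumbel class

**EVS for $N-m=N^{1-o(1)}$.** This is the regime $c=o(L)$, which includes every fixed $f<1$. About $Ne^{-ct}$ particles have age larger than $t$, and a particle of age $t$ reaches $x$ with probability about $e^{-x^2/4t}$. Balancing these factors suggests that the leaders have age $L/2c$ and position $L/\sqrt c$. To state the precise result, put

$$W(s)=s-c\,n(s/c),\qquad h=(c^2L/2)^{1/3}.$$

In Appendix A we prove that there is a function $\Psi_N$ of the clock such that

$$\sqrt c\,M_k-\ln\frac N2-W(L/2)-\Psi_N\Rightarrow-\ln\Gamma_k,\qquad \frac{W(L/2)}{\sqrt{cL/2}}\Rightarrow\xi,\tag{19}$$

and

$$\begin{aligned}\Psi_N&\Rightarrow\ln\int_{-\infty}^\infty\frac{\mathrm du}{\sqrt\pi}\,e^{h_0^{3/4}B(u)-u^2}&&\text{if }h\to h_0<\infty,\\ \Psi_N/h&\Rightarrow\max_u\,[B(u)-u^2]&&\text{if }h\to\infty.\end{aligned}\tag{20}$$

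Here $B$ is a standard two-sided Brownian motion. These limits hold jointly, for any finite set of ranks $k$, with $(\Gamma_k)$, $\xi$ and $B$ independent. The maximum in (20) is familiar from random walks with a curved mean path [17], and its law is known [18].

If $mL/N\to\kappa<\infty$, then $cL\to\kappa$ and $h\to0$, so

$$\sqrt c\,M_k-\ln\frac N2\Rightarrow\sqrt{\kappa/2}\;\xi-\ln\Gamma_k.\tag{21}$$

For $\kappa=0$ and $k=1$, this is the Gumbel law of independent particles. The edge thus feels the correlations as soon as $m\sim N/\ln N$, whereas the limits (13) and (16) feel them only when $m\sim N$.

If $cL\to\infty$, the term $W(L/2)$ dominates, because $h/\sqrt{cL}=O((c/L)^{1/6})$. Restoring units,

$$\frac{M_k-\sqrt{D/(rc)}\,\ln N}{\sqrt{D\ln N/(2r)}}\Rightarrow\xi.\tag{22}$$

The width is independent of $m$. At fixed $f$, Eqs. (19) and (20) resolve three random contributions, of orders $L^{1/2}$, $L^{1/3}$ and $1$. The average density, proportional to $e^{-\sqrt f|x|}$, would place the maximum at $L/\sqrt f$. This is wrong already at leading order, since $c>f$.

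**EVS for $N-m=N^{1-\theta+o(1)}$.** Now $c/L\to\theta\in(0,1]$, where we count $m=N$ as $\theta=1$. For fixed $k$,

$$\frac{M_k}{\sqrt{4L}}\to\sqrt R,\qquad R=\max_{j\ge1}\,[1-(j-1)\theta]\,T_j.\tag{23}$$

The law of $R$ is the finite sum

$$\mathrm{Prob}[R>z]=\sum_{j=1}^{\lceil1/\theta\rceil}V_{j-1}\,z^{j-1}e^{-v_jz},\qquad v_j=\frac1{1-(j-1)\theta},\tag{24}$$

where $V_0=1$ and $V_n=\int_0^{v_1}\mathrm dt_1\int_{t_1}^{v_2}\mathrm dt_2\cdots\int_{t_{n-1}}^{v_n}\mathrm dt_n$.

To prove (23), fix the clock and put $x^2=4Lz$. By (5), the $j$-th term of $\lambda(x)$ is

$$Nfq^{j-1}Q(x/\sqrt{T_j})=N^{1-(j-1)\theta-z/T_j+o(1)},\tag{25}$$

except that the terms $j\ge2$ vanish if $m=N$. For any integer $J>1/\theta$, the terms $j>J$ add up to at most $Nq^J\to0$. Thus $\lambda(x)\to\infty$ for $z<R$ and $\lambda(x)\to0$ for $z>R$. Eq. (11) then gives (23).

To prove (24), note that $R>z$ means $T_j>v_jz$ for some $j\le\lceil1/\theta\rceil$. The first such index is $j$ exactly when $[0,v_jz]$ contains $j-1$ clock points and these obey $T_i\le v_iz$. This event has probability $V_{j-1}z^{j-1}e^{-v_jz}$, and we sum over $j$.

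At $\theta=1$ we have $R=T_1$, which is (2). For $1/2\le\theta<1$,

$$\mathrm{Prob}[R>z]=e^{-z}+z\,e^{-z/(1-\theta)},$$

and one more term appears each time $\theta$ falls below the inverse of an integer. For $\theta=0$, Eq. (19) gives $M_1/\sqrt L\to\infty$. Hence the Brownian law in (2) holds if and only if $N-m\le N^{o(1)}$.

**Gap statistics.** The variables $E_k=k\ln(\Gamma_{k+1}/\Gamma_k)$ are i.i.d. unit exponentials. Let $j_*$ be the almost surely unique maximizer in (23). Jointly for finitely many fixed $k$,

$$k\sqrt c\;d_k\Rightarrow E_k\quad(\theta=0),\qquad k\sqrt L\;d_k\Rightarrow\frac{T_{j_*}}{\sqrt R}\,E_k\quad(0<\theta\le1).\tag{26}$$

The first limit follows from (19). For the second, let $\lambda(x_*)=1$, so that $x_*^2/4L\to R$. By (25), the terms $j\ne j_*$ are negligible near $x_*$. The Gaussian tail of $Q$ then gives $\lambda(x_*+v/\sqrt L)\to e^{-v\sqrt R/T_{j_*}}$, and we apply (18).

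Here (18) remains valid even if $N-m$ is bounded. In that case $j_*=1$, so with probability tending to one the leaders all belong to the latest batch. Its members are exactly i.i.d. given $T$.

In the bulk, for $k/N\to\alpha\in(0,1/2)$ and any $m$, Appendix B shows that

$$N\rho(x_\alpha)\,d_k\Rightarrow E,\qquad\rho(x)=\sum_{j\ge1}fq^{j-1}\frac{e^{-x^2/4T_j}}{\sqrt{4\pi T_j}},\tag{27}$$

where $E$ is a unit exponential independent of the clock.

### B. Random ballistic motion: the Weibull class

**EVS for $N-m=N^{1-o(1)}$.** Put $L'=\ln(N/2L)$. For fixed $k$,

$$cM_k-L'\Rightarrow\sqrt\kappa\,\xi-\ln\Gamma_k\quad(cL\to\kappa<\infty),\qquad\frac{cM_k-L'}{\sqrt{cL}}\Rightarrow\xi\quad(cL\to\infty).\tag{28}$$

Indeed, $\partial_tQ(x/t)=x/2t^2$ for $t>x$, and it vanishes for $t<x$. For deterministic $y=cx$, Eq. (5) becomes

$$\lambda(x)=\frac N{2y}\,e^{-y+W(y)}\,\mathcal J,\qquad\mathcal J=\int_0^\infty\frac{e^{-c\tilde n(u/c)}}{(1+u/y)^2}\,\mathrm du,\tag{29}$$

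where $\tilde n(t)=n(x+t)-n(x)$ is a unit Poisson process. Whenever $y/L\to1$, the central limit theorem gives $W(y)/\sqrt{cL}\Rightarrow\xi$.

Suppose first that $cL\to\kappa$, and take $y=L'+v$. Since $c\to0$, we have $e^{-c\tilde n(u/c)}\to e^{-u}$, while the mean of its integral is $c/f\to1$. Scheffé's lemma gives $\mathcal J\to1$. Thus $\lambda(x)\Rightarrow e^{\sqrt\kappa\xi-v}$, and (18) yields the first limit.

If $cL\to\infty$, take $y=L'+v\sqrt{cL}$. We have $\langle\mathcal J\rangle\le c/f\le1+c$. Also $\mathcal J\ge\frac14e^{-c\tilde n(1/c)}$, with $\langle c\tilde n(1/c)\rangle=1$. Hence $\ln\mathcal J=O_P(1+c)=o_P(\sqrt{cL})$. It follows that $\ln\lambda(x)/\sqrt{cL}\Rightarrow\xi-v$, and (11) yields the second limit.

**EVS for $N-m=N^{1-\theta+o(1)}$, $\theta>0$.** Since $q\to0$, Eq. (5) gives

$$\lambda(x)=\frac{Nq^j}2\Big(1-\frac x{T_{j+1}}+o(1)\Big)\qquad\text{for }T_j<x<T_{j+1}.\tag{30}$$

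Now $Nq^j\to\infty$ for $j<1/\theta$ and $Nq^j\to0$ for $j>1/\theta$. If $1/\theta$ is not an integer, (11) implies

$$M_k\to T_{\lceil1/\theta\rceil}.\tag{31}$$

The exponential law in (2) is thus replaced by a Gamma law whose shape parameter grows in integer steps as $\theta$ decreases.

If $j=1/\theta$ is an integer, let $Nq^j\to a$. The same argument gives $M_k\to T_j$ for $a=0$ and $M_k\to T_{j+1}$ for $a=\infty$. For $0<a<\infty$, the limit lies in $[T_j,T_{j+1}]$. At interior points, with $u=(1-x/T_{j+1})/2$,

$$\mathrm{Prob}[M_1\le x|T]\to e^{-au}\quad(j\ge2),\qquad\mathrm{Prob}[M_1\le x|T]\to(1-u)^a\quad(j=1).\tag{32}$$

The first formula follows from (18). In the second, exactly $a=N-m$ particles escape the latest batch, and they all have age $T_2$ with probability tending to one. This binomial law is the announced exception to (18).

### C. Lévy flights: the Fréchet class

**EVS for all $m$.** For fixed $k$,

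$$\frac{\mu f}{GN}\,M_k^\mu\Rightarrow\frac I{\Gamma_k}.\tag{33}$$

To prove it, put $x^\mu=GNz/(\mu f)$. A union bound gives $\max_ifA_i=O_P(L)$. Therefore, uniformly in $i$,

$$Q(x/A_i^{1/\mu})=\frac{fA_i}{Nz}\,(1+o_P(1)).$$

Given the ages, $\mathcal N(x)$ is a sum of independent indicators with these probabilities. The largest tends to zero, and their sum tends to $I/z$ by Section III C. Thus $\mathcal N(x)$ is asymptotically Poisson with mean $I/z$, which is (33).

For $f>0$, Eq. (14) makes the limiting distribution explicit:

$$\mathrm{Prob}\Big[\frac I{\Gamma_k}\le z\Big]=\sum_{n\ge0}a_n\,S_k\Big(\frac z{fq^n}\Big),\qquad\mathrm{Prob}\Big[\frac I{\Gamma_1}\le z\Big]=\prod_{j\ge0}\frac z{z+fq^j}.\tag{34}$$

These laws interpolate between the result (2) at $f=1$ and, for $k=1$, the Fréchet law $e^{-1/z}$ as $f\to0$.

## V. Conclusion

Conditional independence is not needed to solve the resetting gas at large $N$. The weaker bound (7) suffices, and it yields the sum, bulk and edge statistics for every batch size, with the three examples of Ref. [1] as the case $m=N$. For Brownian and ballistic particles, the edge laws of simultaneous resetting are fragile: sparing any fixed fraction of the particles at each event turns them into a Gaussian law. For Lévy flights the edge law deforms continuously.

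Our results are limit laws. At the Brownian and ballistic edges, the approach to the limit is governed by powers of $\ln N$ and should be slow. We have characterized the bulk and counting laws through (5) and (17), but have not found their densities in closed form. Large deviations and random batch sizes are natural next questions.

## Appendix

### A. The Brownian edge for $c=o(L)$

**Step 1: integral representation.** Put $y=\sqrt c\,x$, $s=ct$ and $\Lambda(y)=\lambda(y/\sqrt c)$. We have $\partial_tQ(x/\sqrt t)=\frac12x(4\pi t^3)^{-1/2}e^{-x^2/4t}$ and $q^{n(t)}=e^{-s+W(s)}$. Eq. (5) becomes

$$\Lambda(y)=\frac N2\int_0^\infty\frac{y\,e^{-y^2/4s-s+W(s)}}{\sqrt{4\pi s^3}}\,\mathrm ds=e^{y_0-y}J(y),\tag{A1}$$

where $y_0=\ln(N/2)+W(L/2)$ and

$$J(y)=\int_0^\infty\frac{y\,\mathrm ds}{\sqrt{4\pi s^3}}\,e^{-\mathcal E+W(s)-W(L/2)},\qquad\mathcal E=\frac{(y-2s)^2}{4s}.\tag{A2}$$

Introduce the scales $b=\max(1,h)$, $w=\sqrt{bL/2}$ and $\epsilon=2w/L=b/w$. From $c=o(L)$ and $w\ge c^{1/3}(L/2)^{2/3}$ we get

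$$\epsilon\to0,\qquad w\to\infty,\qquad w/c\to\infty,\qquad\sqrt{cL}/w\to0.\tag{A3}$$

With $s=L/2+wu$ and $y=L+2w\zeta$, we have exactly

$$\mathcal E=b\,\frac{(u-\zeta)^2}{1+\epsilon u},\qquad W(s)-W(L/2)\equiv b\,\beta_N(u).\tag{A4}$$

**Step 2: the noise.** The process $\beta_N$ has centered independent increments and variance $\sigma^2|u|$, with $\sigma^2=cw/b^2=(h/b)^{3/2}\le1$. A unit interval of $u$ contains on average $w/c\to\infty$ clock points. The invariance principle therefore gives $\beta_N/\sigma\Rightarrow B$, uniformly on compact sets. Likewise $W(L/2)/\sqrt{cL/2}\Rightarrow\xi$, because $L/c\to\infty$.

The two limits are independent. Indeed, on $[-U,U]$ the process $\beta_N$ is independent of $W(L/2-wU)$, which differs from $W(L/2)$ by $O_P(\sqrt{cw})=o_P(\sqrt{cL})$.

Doob's inequality gives, for every integer $i\ge0$,

$$\mathrm{Prob}\Big[\sup_{|u|\le2^i}|\beta_N(u)|>K\,2^{3(i-1)/4}\Big]\le2^{5/2}K^{-2}\,2^{-i/2},$$

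where $u$ is restricted to $s>0$. Summing over $i$, we find that

$$|\beta_N(u)|\le K(1+|u|)^{3/4}\quad\text{for all }u\tag{A5}$$

with probability $1-O(K^{-2})$, uniformly in $N$.

**Step 3: localization.** Assume (A5), $|\zeta|\le1$ and $\epsilon\le1/4$, so that $3L/4\le y\le5L/4$. Below, $C_1$ and $C_2$ are absolute constants. For $|u|\ge2$, Eq. (A4) gives $\mathcal E\ge b|u|/6$. Moreover, for all $s>0$,

$$(1+L/s)\,y\,s^{-3/2}e^{-\mathcal E/2}\le C_1L^{-1/2}.$$

This is immediate for $s\ge L/4$. For $s<L/4$ it follows from $\mathcal E/2\ge L^2/(128s)$.

Choose $U\ge2$ so large that $K(1+|u|)^{3/4}\le|u|/24$ for $|u|>U$. Since $\mathrm ds=\sqrt{bL/2}\,\mathrm du$, the part $|u|>U$ of (A2), even with an extra factor $1+L/s$, is at most

$$C_1\sqrt b\int_{|u|>U}e^{-b|u|/24}\,\mathrm du\le C_2\,e^{-bU/24}.$$

On $|u|\le U$, uniformly,

$$\frac{y\,\mathrm ds}{\sqrt{4\pi s^3}}=(1+o(1))\sqrt{b/\pi}\;\mathrm du.\tag{A6}$$

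On $|u|\le1$ we have $\mathcal E\le6b$ and $|\beta_N|\le2K$, so $J(y)\ge e^{-b(2K+6)}$ for large $N$. Take $U>24(2K+6)$. Since $b\ge1$, the relative weight of $|u|>U$, with the extra factor included, is at most

$$C_2\,e^{-(U/24-2K-6)}.\tag{A7}$$

This tends to zero as $U\to\infty$, uniformly in large $N$ and in $|\zeta|\le1$.

**Step 4: the slope.** By (A1), $\partial_y\ln\Lambda$ equals $1/y$ minus the average of $y/2s$ under the normalized integrand of (A2). On $|u|\le U$, we have $y/2s=(1+\epsilon\zeta)/(1+\epsilon u)\to1$. Elsewhere $|y/2s-1|\le1+L/s$, and (A7) applies. Letting $N$, $U$ and $K$ tend to infinity in this order gives

$$\sup_{|y-L|\le2w}|\partial_y\ln\Lambda(y)+1|\to0.\tag{A8}$$

**Step 5: the value at $y_0$.** At $y=y_0$ we have $\zeta\to0$ by (A3). Hence $\mathcal E/b\to u^2$ uniformly on $[-U,U]$.

Suppose that $h\to h_0<\infty$. By Step 2 and (A6), the integral (A2) restricted to $[-U,U]$ converges in law to

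$$\sqrt{b/\pi}\int_{-U}^Ue^{b(\sigma B(u)-u^2)}\,\mathrm du,$$

with $b$ and $\sigma$ at their limiting values. The bound (A7) allows us to let $U\to\infty$. We rescale $u\to u/\sqrt b$ and use $\sigma b^{3/4}=h_0^{3/4}$. This shows that $\ln J(y_0)$ has the first limit in (20).

Suppose instead that $h\to\infty$, so that $b=h$ and $\sigma=1$. By Skorokhod's representation we may assume that $\beta_N-\mathcal E/b\to B-u^2$ almost surely and uniformly on $[-U,U]$. The limit is continuous. Laplace's method then shows that $h^{-1}$ times the logarithm of the restricted integral tends to $\max_{|u|\le U}[B(u)-u^2]$. Using (A7) again, $h^{-1}\ln J(y_0)$ has the second limit in (20).

**Step 6: conclusion.** Let $y_*$ solve $\Lambda(y_*)=1$, and define $\Psi_N=y_*-y_0$. Step 5 gives $\ln\Lambda(y_0)=\ln J(y_0)=O_P(b)=o_P(w)$. Together with $y_0-L=o_P(w)$ and (A8), this implies

$$\Psi_N=(1+o_P(1))\ln J(y_0),\qquad\Lambda(y_*+v)\to e^{-v}\ \text{ locally uniformly in }v.$$

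The first relation proves (20). Since $N-m=Ne^{-c}\to\infty$, Eq. (18) applies. The second relation turns it into $\sqrt c\,M_k-y_*\Rightarrow-\ln\Gamma_k$, independently of the clock. This proves (19).

### B. Gaps in the Brownian bulk

Multiply ages by $f$ and lengths by $\sqrt f$. By Sections III C and III D, $x_\alpha$ and $\rho(x_\alpha)$ then converge to positive limits, and $M_k-x_\alpha\to0$.

Let $F(x|a)$ be the Gaussian distribution function of variance $2a$, and put $\eta(x,a)=\partial_x\ln F(x|a)$. For positive $x$ bounded away from zero, $\eta$ and $\partial_x\eta$ are bounded uniformly in $a$.

Condition on the clock, the ages, $M_k$ and the labels of the particles below $M_k$. Those particles are then independent, each conditioned to lie below $M_k$. The conditional probability that $d_k>s/N$ is therefore

$$\exp\Big[-\sum_{i:X_i<M_k}\int_{M_k-s/N}^{M_k}\eta(x,A_i)\,\mathrm dx\Big].$$

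We have $M_k-x_\alpha\to0$, and $\mathcal N(x_\alpha)-k=o_P(N)$ by (10). The sum in the exponent thus equals

$$\frac sN\sum_{i=1}^N\mathbf 1[X_i<x_\alpha]\,\eta(x_\alpha,A_i)+o_P(1).$$

Given only the clock and the ages, these summands are independent and bounded, with means $\partial_xF(x_\alpha|A_i)$. As a function of the age, this mean is bounded and unimodal, so it is a difference of two bounded monotone functions. By (10), its average over the particles is $\rho(x_\alpha)+o_P(1)$. Hence

$$\mathrm{Prob}[Nd_k>s|T]-e^{-s\rho(x_\alpha)}\to0,$$

which proves (27).
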